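\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title{Supercritical Bubble Towers in Dimension Two by Shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth bounded domain with $0\in\Omega=-\Omega$,
and let $0<\lambda<\lambda_1(\Omega)$. We give a short proof that, for each
$k\ge1$ and all small $\ve>0$, the problem
\[
-\Delta u=\lambda ue^{u^{2+\ve}}\quad\hbox{in }\Omega,
\qquad u=0\quad\hbox{on }\partial\Omega,
\]
has a positive solution forming a tower of $k$ Liouville bubbles at the
origin. This was proved by del Pino, Guerra and Musso for domains with two
reflection symmetries. We perturb one exact radial solution, which already
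contains the whole tower, and adjust its central value by the intermediate
value theorem.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a smooth bounded planar domain with $0\in\Omega$, and
$\lambda$ lies strictly between $0$ and the first Dirichlet eigenvalue
$\lambda_1(\Omega)$. For small $\ve>0$ we study
\begin{equation}\label{main}
\begin{cases}
-\Delta u=\lambda ue^{u^p} & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\qquad p=2+\ve.
\end{equation}
Our geometric assumption is $\Omega=-\Omega$. It holds in particular if
$\Omega$ is invariant under both coordinate reflections. A function is called
\emph{symmetric} if it is invariant under every orthogonal map that preserves
$\Omega$. Symmetric functions are even: $u(-x)=u(x)$.

The Moser--Trudinger inequality \cite{moser,trudinger} provides a variational
framework for \eqref{main} only when $p\le2$. For larger $p$, most of what is
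known concerns the disc. Atkinson and Peletier \cite{ap} studied radial
solutions by shooting. McLeod and McLeod \cite{mm} described heuristically a
``bouncing process'' for these solutions when $p>2$. Naimen
\cite{naimen0,naimen1} proved that, for fixed $p>2$ and $u(0)\to\infty$, they
develop infinitely many bubbles, whose heights obey explicit recurrence
relations. For towers in other slightly supercritical radial problems, see
\cite{ddmbn,ddmphase}.

Del Pino, Guerra and Musso \cite{dgm} recently constructed towers of $k$
bubbles for \eqref{main} in domains invariant under both coordinate
reflections. Their proof is a Lyapunov--Schmidt reduction around a sum of $k$
projected bubbles. It requires weighted norms adapted to all the scales,
barriers between consecutive scales, and the expansion at two different orders
of a system of $k$ equations. We give a simpler proof of their Theorem~1.1, in
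the following form.

\begin{theorem}\label{teo}
Let $\Omega\subset\R^2$ be a smooth bounded domain with $0\in\Omega=-\Omega$.
Fix $0<\lambda<\lambda_1(\Omega)$ and an integer $k\ge1$. For every
sufficiently small $\ve>0$ there is a symmetric solution $u_\ve$ of
\eqref{main} which tends to zero uniformly away from the origin and forms a
tower of $k$ bubbles at the origin, in the following sense.

There are heights
\[
\gamma_j=\alpha_j|\log\ve|^{1/2}\ve^{1/2-j}(1+o(1)),
\qquad
\alpha_j=\frac{2^{j-1}(k-j)!}{(k-1)!}\sqrt{\frac2k},
\]
levels $\widehat\gamma_j=\gamma_j(1+o(1))$ and scales $d_j>0$, for
$j=1,\ldots,k$, such that, as $\ve\to0$,
\begin{equation}\label{profile}
p\gamma_j^{p-1}\bigl[u_\ve(d_jy)-\widehat\gamma_j\bigr]
\longrightarrow w(y):=\log\frac8{(1+|y|^2)^2}
\end{equation}
uniformly on compact subsets of $\R^2\setminus\{0\}$, and
\begin{equation}\label{scales}
\log d_j^2=-\gamma_j^p+O(\log\gamma_j).
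\end{equation}
In particular $d_1\to0$ and $d_j/d_{j-1}\to0$ for $j=2,\ldots,k$.
\end{theorem}

The symmetry hypothesis is weaker than in \cite{dgm}, and the error term
$O(\ve\gamma_j^p)$ allowed there is absent from \eqref{scales}. The proof in
\cite{dgm} also gives a lower-order correction to $\gamma_1$ in terms of a Robin
function. That correction is not part of their theorem, and we do not compute it.

We do not add bubbles together. Write $f(u)$ for the nonlinearity, and take the
radial solution of $-\Delta u=f(u)$ with a prescribed large value at the
origin. We keep it in a tiny disc and extend it to a function $U$ which is
small elsewhere. We then solve the equation for $U+\phi$, where $\phi(0)=0$ and
$U+\phi$ equals an \emph{unknown constant} on $\partial\Omega$. This constant
changes sign as the central value varies. Thus there is one parameter and one
scalar equation, whatever the value of $k$.

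Two facts make this work. The first is that the bubbles of the radial solution
can be followed one at a time, from the inside out. Each bubble determines the
height of the next, and this produces the constants $\alpha_j$. The picture is
that of \cite{mm,naimen0}, and our recurrence is theirs to first order in
$\ve$. We prove it directly, because here $p$ and the central value vary together.

The second is that the linear theory does not need to know where the bubbles
are. An energy function from \cite{ap} gives
\[
0<|x|^2f'(U)\le2
\]
near the origin. A Rellich inequality controls $\Delta+W$ on even functions
vanishing at the origin, for \emph{every} potential with $0\le|x|^2W\le2$. We
can therefore work in the ordinary space $H^2(\Omega)$, without weights or
orthogonality conditions, and without the nondegeneracy of the Liouville bubble.

Exact radial solutions serve as single bubbles for $p=2$ in \cite{dt,mtv}, and
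gluing constructions for Liouville bubbles go back to \cite{bp}. From
\cite{dgm} we borrow the cutoff parameter $|\log\ve|^2$, the extension of $f$
to negative values, and the resulting proof of positivity. No result of these
papers is assumed below; we use only textbook ODE and linear elliptic theory.

In Section~\ref{secapprox} we analyze the radial solution and define $U$.
Section~\ref{secnonlinear} solves the nonlinear problem and deduces
Theorem~\ref{teo} from two propositions, which are proved in
Sections~\ref{seclinear} and~\ref{secboundary}.

\section{The radial approximation and its error}\label{secapprox}

\subsection{Parameters and the radial equation}

Set
\[
f(z)=\lambda ze^{z_+^p}\quad(z\in\R),
\qquad
F(z)=\log f(z)=z^p+\log(\lambda z)\quad(z>0),
\]
where $z_+=\max\{z,0\}$. The derivative $f'(z)=\lambda(1+pz_+^p)e^{z_+^p}$ is
positive and nondecreasing. The shooting parameter is $\xi\in[\frac12,2]$, and
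we put
\[
\ell=|\log\ve|,\qquad R=\ell^2,\qquad
\sigma=\sqrt{k\ve\ell/2},\qquad
a=\xi\alpha_k\ell^{1/2}\ve^{1/2-k}.
\]
We always take $\ve$ small. All estimates and limits as $\ve\to0$ are uniform
in $\xi$, and the constants $c,C>0$ depend only on $\Omega,\lambda,k$. Note
that $e^{-R}$ is smaller than every power of $\ve$, whereas $a\le e^{C\ell}$.
We write $B_r=B(0,r)$ and $\|\cdot\|_2$ for the $L^2$ norm.

The radial solution of $-\Delta u=f(u)$ with $u(0)=a$ exists on all of $\R^2$,
since $\frac12u_r^2+\int_0^uf$ is nonincreasing in $r$. It depends continuously
on $a$ in $C^2_{\rm loc}$. We write it as $v(t)$, where
\[
t=\log\frac4{|x|^2}.
\]
Then
\begin{equation}\label{ode}
v''=-\rho,\qquad \rho(t):=e^{-t}f(v(t)),\qquad
v(+\infty)=a,\quad v'(+\infty)=0.
\end{equation}
Where $v>0$ we have
\begin{equation}\label{rhoprime}
\rho'=\rho\,\bigl(F'(v)v'-1\bigr).
\end{equation}

\begin{lemma}[bound for the potential]\label{lem:potential}
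If $v\ge1$ on $[t,\infty)$, then $4e^{-t}f'(v(t))\le2$.
\end{lemma}

\begin{proof}
On this half-line $v'>0$ and $F''(v)=p(p-1)v^{p-2}-v^{-2}>0$. Following
\cite{ap}, let $\mathcal E=v'-\frac12F'(v)v'^2-\rho$. By \eqref{ode} and
\eqref{rhoprime}, $\mathcal E'=-\frac12F''(v)v'^3<0$ and
$\mathcal E(+\infty)=0$, so $\mathcal E\ge0$. With $m=F'(v)v'$ this gives
\[
4e^{-t}f'(v)=4F'(v)\rho\le4m-2m^2\le2.\qedhere
\]
\end{proof}

\subsection{One bubble and one bridge}

We follow $v$ in the direction of decreasing $t$. It alternates between
bubbles, where $\rho>e^{-R}$, and bridges, where $|\rho|\le e^{-R}$ and $v$ is
almost affine.

We call $t^+=t^+(\ve,\xi)$ an \emph{entrance time} if $\rho(t^+)=e^{-R}$ and
the height $\gamma=v(t^+)$ and normalized slope $\mu=F'(\gamma)v'(t^+)$ satisfy
\[
c\sqrt{\ell/\ve}\le\gamma\le a,\qquad 0\le\mu\le C\ve.
\]
For such a time we put $G=\gamma^p$. Then $\gamma F'(\gamma)=pG+1$ and
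\begin{equation}\label{Gsize}
G=\gamma^2(1+o(1)),\qquad \log G=O(\ell),\qquad
G^{-1}=O(\ve/\ell),\qquad R=o(G).
\end{equation}

\begin{lemma}[crossing a bubble]\label{lem:bubble}
Let $t^+$ be an entrance time and $t^0=\log(f'(\gamma)/2)$. Then
\begin{equation}\label{eta}
\eta(s):=F'(\gamma)\bigl[v(t^0+s)-\gamma\bigr]
\longrightarrow\eta_0(s):=-2\log(1+e^{-s})
\quad\hbox{in }C^1_{\rm loc}(\R).
\end{equation}
There are times $t^\flat<t^-<t^+$ with $v(t^\flat)=\frac45\gamma$ and
$\rho(t^-)=e^{-R}$, such that $v'>0$ on $[t^\flat,t^+)$ and $0<\rho<e^{-R}$ on
$[t^\flat,t^-)$. The tangent line $A+bt$ to $v$ at $t^-$ satisfies
\begin{equation}\label{exit}
bF'(\gamma)=2-\mu+O(G^{-1}),
\qquad
\frac A\gamma=\frac{\ve+\mu}2-\frac{\log G}G+o(\ve).
\end{equation}
\end{lemma}

\begin{proof}
We use the variable $s=t-t^0$, with $s^\pm=t^\pm-t^0$ and
$s^\flat=t^\flat-t^0$. Since $t^+=R+F(\gamma)$,
\[
s^+=R-\log\bigl(F'(\gamma)/2\bigr)=R+O(\ell).
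\]
Thus $s^+\to\infty$ and $\mu s^+\to0$. Let $J$ be the largest interval with
right endpoint $s^+$ on which $v\ge\frac45\gamma$. On $J$ the function $v$ is
strictly concave, and hence increasing. Therefore
\begin{equation}\label{q}
q:=-\eta''=F'(\gamma)\rho=2e^{-s}\frac{f(v)}{f(\gamma)}
\quad\hbox{satisfies}\quad 0<q\le2e^{-s}\quad\hbox{on }J.
\end{equation}

\smallskip\noindent\emph{Step 1: the profile.}
Since $\eta(s^+)=0$ and $\eta'(s^+)=\mu$,
\[
\eta(s)=-\mu(s^+-s)-\int_s^{s^+}(\tau-s)q(\tau)\,d\tau.
\]
For fixed $S$, this and \eqref{q} bound $\eta,\eta',\eta''$ on
$J\cap[-S,s^+]$. There $v/\gamma=1+\eta/(pG+1)\to1$, so $J$ contains
$[-S,s^+]$ for small $\ve$. On this interval
$F(v)-F(\gamma)=\eta+O(G^{-1})$, that is, $q=2e^{\eta-s+o(1)}$. By the
Arzel\`a--Ascoli theorem and dominated convergence, $\eta$ converges in
$C^1_{\rm loc}$ along subsequences, and each limit solves
\[
\bar\eta(s)=-2\int_s^\infty(\tau-s)e^{\bar\eta(\tau)-\tau}\,d\tau.
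\]
Solutions of this equation are negative, so Gronwall's inequality shows that
there is at most one. Since $\eta_0$ is a solution, \eqref{eta} follows.

\smallskip\noindent\emph{Step 2: decay and exit.}
By \eqref{rhoprime},
\begin{equation}\label{qprime}
q'=q\,(\theta\eta'-1),\qquad
\theta:=\frac{F'(v)}{F'(\gamma)}\ge\frac45-o(1)\quad\hbox{on }J.
\end{equation}
Now $\eta_0'(-3)=2/(1+e^{-3})>1.9$. By concavity $\eta'>1.9$ on
$J\cap(-\infty,-3]$, and so $q'\ge q/2$ there. Together with \eqref{q}, this
gives
\begin{equation}\label{decay}
q\le Ce^{-|s|/2},\qquad 0\le\eta'\le C,\qquad |\eta|\le C(1+|s|)
\quad\hbox{on }J.
\end{equation}
The bound $\eta'>1.9$ also shows that $J$ has a finite left endpoint
$s^\flat$. There $v=\frac45\gamma$ and $\eta=-(pG+1)/5$. Hence
$s^\flat\le-cG$, and $\rho\le q\le Ce^{-cG/2}<e^{-R}$ at $s^\flat$. At $s=-3$,
Step~1 gives $\rho\ge c/F'(\gamma)>e^{-R}$. As $\rho$ is strictly increasing in
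between, it equals $e^{-R}$ at exactly one point $s^-\in(s^\flat,-3)$.

\smallskip\noindent\emph{Step 3: the tangent line.}
By \eqref{decay}, $|1-\theta|\le C|\eta|/G\le C(1+|s|)/G$ on $J$. We integrate
\eqref{qprime} over $[s^-,s^+]$ and use $q(s^-)=q(s^+)$:
\[
\frac{(\eta'(s^-)-1)^2-(1-\mu)^2}2
=\int_{s^-}^{s^+}q\,(\eta'-1)
=\int_{s^-}^{s^+}q\,(1-\theta)\eta'=O(G^{-1}).
\]
Since $bF'(\gamma)=\eta'(s^-)>1.9$, this is the first formula in \eqref{exit}.
Next, by Taylor's formula and \eqref{decay},
\[
F'(\gamma)(A+bt^0-\gamma)=\eta(s^-)-s^-\eta'(s^-)
=\eta(0)+\int_{s^-}^0|s|\,q\,ds=O(1).
\]
We divide by $pG+1$ and insert $t^0=G+\log G+O(1)$, obtaining
\[
\frac A\gamma=1-\frac{2-\mu}p\Bigl(1+\frac{\log G}G\Bigr)+O(G^{-1}).
\]
By \eqref{Gsize}, $G^{-1}=o(\ve)$ and $G^{-1}\log G=O(\ve)$. The second formula
in \eqref{exit} follows.
\end{proof}

\begin{lemma}[crossing a bridge]\label{lem:bridge}
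In the setting of Lemma~\ref{lem:bubble}, let $t^*$ be the smallest number in
$[2R,t^-]$ such that $|\rho|\le e^{-R}$ on $[t^*,t^-]$. Then
\begin{equation}\label{affine}
v(t)=A+bt+O(e^{-R/2}),\qquad v'(t)=b+O(e^{-R/2})>0
\quad\hbox{on }[t^*,t^-].
\end{equation}
If $t^*>2R$, then $\rho(t^*)=e^{-R}$ and
\begin{equation}\label{landing}
1<v(t^*)=(1+o(1))A+O(bR).
\end{equation}
\end{lemma}

\begin{proof}
We have $t^-=R+F(v(t^-))$ and $\frac45\gamma\le v(t^-)\le a$, so
$2R<t^-\le e^{C\ell}$. By \eqref{exit}, $b\gamma^{p-1}\to1$, so
$b\ge e^{-C\ell}$. Integrating $|v''|\le e^{-R}$ from $t^-$ gives
\eqref{affine}.

Suppose that $t^*>2R$, and put $z=v(t^*)$. By minimality $|\rho(t^*)|=e^{-R}$
and $t^*<t^\flat$, so $z<\frac45\gamma$. Also $z\ge A-1\ge-a$ and
$|f(z)|=e^{t^*-R}>e^R$. Since $|f|<e^R$ on $[-a,1]$, we must have $z>1$. Hence
$\rho(t^*)=e^{-R}$ and $t^*=R+F(z)=z^p+O(R)$. Now \eqref{affine} becomes
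\[
z\,(1-bz^{p-1})=A+O(bR),
\qquad\hbox{where}\quad
bz^{p-1}=(1+o(1))\Bigl(\frac z\gamma\Bigr)^{p-1}\le\frac9{10}.
\]
Both $A$ and $bR=O(\gamma R/G)$ are $o(\gamma)$. Therefore $z=o(\gamma)$, so
$bz^{p-1}\to0$, and \eqref{landing} follows.
\end{proof}

\subsection{The tower}

We apply the last two lemmas $k$ times.

\begin{proposition}[radial tower]\label{prop:tower}
The function $v$ is increasing on $[2R,\infty)$. It has entrance times
$t_k^+>\cdots>t_1^+$, with heights and normalized slopes
\begin{equation}\label{heights}
\gamma_j=\xi\alpha_j\ell^{1/2}\ve^{1/2-j}(1+o(1)),
\qquad \mu_j=(k-j)\ve+o(\ve).
\end{equation}
Its tangent line $A_0+b_0t$ at $t=2R$ satisfies
\begin{equation}\label{outer}
A_0=\sigma\bigl(\xi-\xi^{-1}+o(1)\bigr),\qquad b_0=O(\sigma/\ell).
\end{equation}
\end{proposition}

\begin{proof}
Let $T=F(a)+R-1$. Starting from $t=+\infty$, we have $0<\rho\le f(a)e^{-t}$ as
long as $v>0$. Hence $v'$ and $a-v$ lie in $(0,e^{1-R}]$ on $[T,\infty)$. In
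particular $\rho(T)=e^{1-R+o(1)}>e^{-R}$, so $\rho(t_k^+)=e^{-R}$ for some
$t_k^+>T$. This is an entrance time, and \eqref{heights} holds for $j=k$.

Assume that $t_j^+$ has been found, and apply Lemmas~\ref{lem:bubble}
and~\ref{lem:bridge} to it. They show that $v$ is increasing on $[t^*,t_j^+]$.

If $j\ge2$, then $G\ge\ve^{-3}$, and \eqref{exit} gives
\[
A=\frac{k-j+1}2\,\ve\gamma_j(1+o(1))\ge c\sqrt{\ell/\ve},
\qquad bR=o(A).
\]
The case $t^*=2R$ is impossible, since it would give
$\rho(t^*)\ge e^{-2R}f(A-1)>1$. We set $t_{j-1}^+=t^*$. By \eqref{landing},
\eqref{affine} and $\ve^\ve\to1$,
\begin{align*}
\gamma_{j-1}&=\frac{k-j+1}2\,\ve\gamma_j(1+o(1)),\\
\mu_{j-1}&=(2+o(1))\Bigl(\frac{\gamma_{j-1}}{\gamma_j}\Bigr)^{p-1}
=(k-j+1)\ve+o(\ve).
\end{align*}
Since $\alpha_{j-1}=\frac12(k-j+1)\alpha_j$, we have found an entrance time
satisfying \eqref{heights} with index $j-1$.

If $j=1$, then $G=(2+o(1))\xi^2\ell/(k\ve)$ and $\log G=(1+o(1))\ell$. Now the
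logarithmic term in \eqref{exit} matters:
\[
A=\frac{k\ve\gamma_1}2\bigl(1-\xi^{-2}+o(1)\bigr)
=\sigma\bigl(\xi-\xi^{-1}+o(1)\bigr),
\qquad b=O(\gamma_1^{-1})=O(\sigma/\ell).
\]
Thus $A$ and $bR$ tend to zero, and \eqref{landing} cannot hold. Hence
$t^*=2R$, and \eqref{outer} follows from \eqref{affine}.
\end{proof}

\subsection{The approximate solution}

Fix $r_0>0$ with $\overline{B_{r_0}}\subset\Omega$ and $4e\lambda r_0^2\le2$,
so that $r_0^2f'(1)\le2$. Fix a radial cutoff $\chi\in C_c^\infty(B_{r_0})$
with $0\le\chi\le1$ and $\chi=1$ on $B_{r_0/2}$. The time $t=2R$ corresponds to
the radius $\delta=2e^{-R}$. With $t=\log(4/|x|^2)$, define
\[
U(x)=
\begin{cases}
v(t), & |x|\le\delta,\\
A_0+b_0\chi(x)\,t, & |x|>\delta,
\end{cases}
\qquad V=f'(U),\qquad E=\Delta U+f(U).
\]
The two pieces of $U$ agree to first order at $|x|=\delta$. Hence
$U\in H^2(\Omega)$, and it depends continuously on $\xi$ in this space. It is
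radial and equals $A_0$ on $\partial\Omega$.

\begin{proposition}[potential and error]\label{prop:error}
We have $U\to0$ and $V\to\lambda$ uniformly on $\Omega\setminus B_\delta$.
Moreover
\begin{gather}
(1+|U|)^{p-1}|x|^{1/2}\le C\quad\hbox{in }\Omega,\label{Usize}\\
0\le|x|^2V\le2\quad\hbox{in }B_{r_0},\label{Vbound}\\
\|E-\lambda A_0\|_2=o(\sigma).\label{Ebound}
\end{gather}
\end{proposition}

\begin{proof}
Outside $B_\delta$, \eqref{outer} gives $|U|\le|A_0|+2Rb_0=O(\sigma\ell)\to0$,
and so $V\to\lambda$. Inside $B_\delta$ we have $|U|\le a$, because $v$ is
increasing on $[2R,\infty)$. Since $a^{p-1}\delta^{1/2}\to0$, we get
\eqref{Usize}. The bound \eqref{Vbound} follows from
Lemma~\ref{lem:potential} where $U\ge1$, and from the choice of $r_0$ where
$U\le1$.

Finally, $E=0$ in $B_\delta$, whose area tends to zero. In
$\Omega\setminus B_\delta$,
\[
E=b_0\Delta(\chi t)+(\lambda+o(1))(A_0+b_0\chi t).
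\]
Here $\chi t$ is a fixed function in $L^2(\Omega)$, its Laplacian is bounded on
$\Omega\setminus\{0\}$, and $b_0=o(\sigma)$. This proves \eqref{Ebound}.
\end{proof}

\section{The nonlinear problem and the one-dimensional reduction}
\label{secnonlinear}

Let $Y$ be the space of symmetric functions in $L^2(\Omega)$, and let
\[
X=\{\phi\in H^2(\Omega)\cap Y:\ \phi(0)=0,\
\phi\hbox{ is constant on }\partial\Omega\},
\]
with the $H^2$ norm. The constant is not prescribed, but it is the same on all
components of $\partial\Omega$. Neither space depends on $\ve$ or $\xi$. The
embedding $H^2(\Omega)\subset C^{0,1/2}(\overline\Omega)$ gives
\begin{equation}\label{holder}
|\phi(x)|\le C|x|^{1/2}\|\phi\|_X,\qquad\phi\in X.
\end{equation}
The function $u=U+\phi$ satisfies $-\Delta u=f(u)$ exactly when
\begin{equation}\label{nl}
L\phi=-E-N(\phi),
\end{equation}
where
\[
L\phi=\Delta\phi+V\phi,\qquad N(\phi)=f(U+\phi)-f(U)-V\phi.
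\]

\begin{proposition}\label{prop:linear}
For small $\ve$ the operator $L:X\to Y$ is invertible, and
\[
\|V\phi\|_2\le C\|\phi\|_X,\qquad \|\phi\|_X\le C\|L\phi\|_2
\qquad\hbox{for all }\phi\in X.
\]
\end{proposition}

We postpone the proof to Section~\ref{seclinear}.

\begin{proposition}\label{prop:nonlinear}
For small $\ve$, equation \eqref{nl} has a solution $\phi_\xi\in X$ which
depends continuously on $\xi\in[\frac12,2]$ and satisfies
\[
\|\phi_\xi\|_X\le C\sigma,\qquad\|N(\phi_\xi)\|_2\le C\sigma^2.
\]
\end{proposition}

\begin{proof}
Let $\|\phi\|_X\le r\le1$. Since $0\le(\log f')'(z)\le C|z|^{p-1}$, estimates
\eqref{holder} and \eqref{Usize} give $|\log f'(U+\phi)-\log V|\le Cr$. Hence
$|f'(U+\phi)-V|\le CrV$. If $\|\phi_1\|_X,\|\phi_2\|_X\le r$, the mean value
theorem and Proposition~\ref{prop:linear} then yield
\[
\|N(\phi_1)-N(\phi_2)\|_2\le Cr\|V(\phi_1-\phi_2)\|_2
\le Cr\|\phi_1-\phi_2\|_X.
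\]
Also $N(0)=0$, and $\|E\|_2\le C\sigma$ by \eqref{Ebound} and \eqref{outer}.
So for a large fixed $M$, the map $\phi\mapsto-L^{-1}(E+N(\phi))$ sends the
ball $\|\phi\|_X\le M\sigma$ into itself, with Lipschitz constant $O(\sigma)$.
The map depends continuously on $\xi$, and therefore so does its fixed point.
\end{proof}

On $\partial\Omega$ the solution $U+\phi_\xi$ equals the constant
\[
\beta_\ve(\xi):=A_0+\phi_\xi|_{\partial\Omega}.
\]
It remains to make this number vanish. Let $\psi$ solve
\[
\Delta\psi+\lambda\psi=0\quad\hbox{in }\Omega,
\qquad\psi=1\quad\hbox{on }\partial\Omega.
\]
Since $0<\lambda<\lambda_1(\Omega)$, this problem has a unique solution, and
$\psi\ge1$ by the maximum principle. For $\phi\in X$ and $m\in\R$,
\begin{equation}\label{limit}
\Delta\phi+\lambda(\phi+m)=0\ \hbox{ a.e. in }\Omega
\quad\Longrightarrow\quad
\phi+m=\frac m{\psi(0)}\,\psi.
\end{equation}
Indeed, $\phi+m$ is constant on $\partial\Omega$, so it is a multiple of
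$\psi$, and its value at the origin is $m$.

\begin{proposition}[boundary value]\label{prop:boundary}
Uniformly for $\xi\in[\frac12,2]$,
\[
\frac{\beta_\ve(\xi)}\sigma\longrightarrow\frac{\xi-\xi^{-1}}{\psi(0)}
\qquad\hbox{as }\ve\to0.
\]
\end{proposition}

This is proved in Section~\ref{secboundary}.

\begin{proof}[Proof of Theorem \ref{teo}]
The function $\beta_\ve$ is continuous, and
$\beta_\ve(\frac12)<0<\beta_\ve(2)$ by Proposition~\ref{prop:boundary}. Hence
it has a zero $\xi_\ve$, and the same proposition forces $\xi_\ve\to1$. Fix
$\xi=\xi_\ve$ and set $u_\ve=U+\phi_\xi$. This function is symmetric and
bounded, vanishes on $\partial\Omega$, and solves $-\Delta u_\ve=f(u_\ve)$. By
elliptic regularity it is a classical solution.

Since $f(z)=\lambda z$ for $z\le0$, the negative part of $u_\ve$ satisfies
$\|\nabla u_\ve^-\|_2^2=\lambda\|u_\ve^-\|_2^2$. It vanishes because
$\lambda<\lambda_1(\Omega)$. Thus $u_\ve$ is nonnegative and superharmonic,
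with $u_\ve(0)=a>0$, so it is positive and solves \eqref{main}. By
Propositions~\ref{prop:error} and~\ref{prop:nonlinear}, $u_\ve\to0$ uniformly
on $\Omega\setminus B_\delta$.

As $\xi_\ve\to1$, the heights $\gamma_j$ in \eqref{heights} have the required
asymptotics. Define
\[
d_j^2=\frac8{f'(\gamma_j)}=\frac{8e^{-\gamma_j^p}}{\lambda(1+p\gamma_j^p)},
\qquad
\widehat\gamma_j=\gamma_j-\frac{\log8}{p\gamma_j^{p-1}}.
\]
Then \eqref{scales} holds and $\widehat\gamma_j/\gamma_j\to1$. Since
$\gamma_1\to\infty$ and $\gamma_j/\gamma_{j-1}\to\infty$, we also have
$d_1\to0$ and $d_j/d_{j-1}\to0$.

Let $y$ range over a compact subset of $\R^2\setminus\{0\}$. The point
$x=d_jy$ corresponds to $t=t^0-\log|y|^2$, where $t^0=\log(f'(\gamma_j)/2)$.
It lies in $B_\delta$ by \eqref{Gsize}. Since
$F'(\gamma_j)=p\gamma_j^{p-1}(1+o(1))$, formula \eqref{eta} gives, uniformly,
\[
p\gamma_j^{p-1}\bigl[U(d_jy)-\widehat\gamma_j\bigr]
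\longrightarrow\log8-2\log(1+|y|^2)=w(y).
\]
By \eqref{holder},
$\gamma_j^{p-1}|\phi_\xi(d_jy)|\le C\gamma_j^{p-1}|d_jy|^{1/2}\to0$ uniformly.
This proves \eqref{profile}.
\end{proof}

\section{The linear problem}\label{seclinear}

Rellich's inequality $\||x|^{-2}\phi\|_2\le C\|\Delta\phi\|_2$ for functions
supported in $\R^2\setminus\{0\}$ fails only because of the angular modes
$\pm1$. This is seen by passing to the cylinder; see \cite{cm}. Even functions
do not contain these modes. To allow a potential, we compare it with the
midpoint of its range, as in the classical nonresonance argument of
\cite{dolph}.

\begin{lemma}[Rellich inequality with a potential]\label{lem:rellich}
Let $\phi\in H^2(\R^2)$ be even and compactly supported, with $\phi(0)=0$. If
$W$ is measurable and $0\le|x|^2W\le2$ on the support of $\phi$, then
\begin{equation}\label{rellich}
\bigl\||x|^{-2}\phi\bigr\|_2\le\|\Delta\phi+W\phi\|_2.
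\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is smooth. Write
$x=e^s(\cos\vartheta,\sin\vartheta)$ and $\phi(x)=e^sg(s,\vartheta)$. Since
$\phi$ and $\nabla\phi$ vanish at the origin, $g$ and its derivatives are
$O(e^s)$ as $s\to-\infty$. With the norms on the right taken in
$L^2(\R\times\mathbb S^1)$,
\[
\bigl\||x|^{-2}\phi\bigr\|_2=\|g\|,
\qquad
\bigl\|\Delta\phi+|x|^{-2}\phi\bigr\|_2
=\|g_{ss}+2g_s+2g+g_{\vartheta\vartheta}\|.
\]
The last operator multiplies $e^{i(\omega s+n\vartheta)}$ by
$2-\omega^2-n^2+2i\omega$, and only even $n$ occur in $g$. For $n=0$ this
multiplier has modulus $\sqrt{4+\omega^4}\ge2$. For $|n|\ge2$ its real part is
at most $-2$. By Plancherel's theorem and the bound
$\bigl|W-|x|^{-2}\bigr|\le|x|^{-2}$,
\[
2\bigl\||x|^{-2}\phi\bigr\|_2
\le\bigl\|\Delta\phi+|x|^{-2}\phi\bigr\|_2
\le\|\Delta\phi+W\phi\|_2+\bigl\||x|^{-2}\phi\bigr\|_2.
\]
This is \eqref{rellich}.

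A general $\phi$ is the $H^2$ limit of smooth functions $\phi_n$ of the same
kind: mollify radially, and subtract a small multiple of $\chi$ to restore the
value at the origin. The case $W=0$ shows that $|x|^{-2}\phi_n$ is a Cauchy
sequence in $L^2$. So the last display passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Let $\phi\in X$. By \eqref{Vbound}, and because $V\le C$ outside $B_{r_0/2}$,
\[
\|V\phi\|_2\le2\bigl\||x|^{-2}\chi\phi\bigr\|_2+C\|\phi\|_2.
\]
We apply Lemma~\ref{lem:rellich} to $\chi\phi$. The choice $W=0$ gives
$\|V\phi\|_2\le C\|\phi\|_X$. The choice $W=V$ gives
$\|V\phi\|_2\le2\|L\phi\|_2+C\|\phi\|_{H^1}$.

The operator $\Delta:X\to Y$ is an isomorphism: one inverts it by solving the
Dirichlet problem and subtracting the value at the origin. Since
$\Delta\phi=L\phi-V\phi$, we deduce
\begin{equation}\label{garding}
\|\phi\|_X\le C\bigl(\|L\phi\|_2+\|\phi\|_{H^1}\bigr).
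\end{equation}

Suppose that the estimate $\|\phi\|_X\le C\|L\phi\|_2$ fails. Then there are
$\ve_n\to0$, $\xi_n$ and $\phi_n\in X$ with $\|\phi_n\|_X=1$ and
$\|L\phi_n\|_2\to0$. Along a subsequence, $\phi_n\to\phi$ weakly in $X$ and
strongly in $H^1$, and $\phi\ne0$ by \eqref{garding}. Since $V\to\lambda$
uniformly away from the origin, $\Delta\phi+\lambda\phi=0$ almost everywhere.
Then \eqref{limit} with $m=0$ gives $\phi=0$, a contradiction.

For fixed $\ve$ and $\xi$ the potential $V$ is bounded, so $L$ is a compact
perturbation of the isomorphism $\Delta$. It is injective, and hence invertible.
\end{proof}

\section{Expansion of the boundary value}\label{secboundary}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
By compactness, it suffices to prove the limit along a subsequence of any given
sequence $\ve_n\to0$, $\xi_n\to\xi$. Put $m=\xi-\xi^{-1}$. By
Proposition~\ref{prop:nonlinear} we may assume that
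$\phi_{\xi_n}/\sigma\to\phi$ weakly in $X$, and hence uniformly on
$\overline\Omega$. By \eqref{outer}, \eqref{Ebound} and
Proposition~\ref{prop:nonlinear},
\[
A_0/\sigma\to m,\qquad
\bigl(E+N(\phi_{\xi_n})\bigr)/\sigma\to\lambda m\quad\hbox{in }L^2(\Omega).
\]
Divide \eqref{nl} by $\sigma$ and pass to the limit away from the origin, where
$V\to\lambda$. We obtain $\Delta\phi+\lambda(\phi+m)=0$ almost everywhere. By
\eqref{limit},
\[
\frac{\beta_{\ve_n}(\xi_n)}\sigma\longrightarrow
(\phi+m)|_{\partial\Omega}=\frac{\xi-\xi^{-1}}{\psi(0)}.\qedhere
\]
\end{proof}

\end{document}
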